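# The Yau–Tian–Donaldson correspondence fails for generalized Kähler structures beyond the semiclassical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a uniformly K-stable toric manifold, generalized Kähler structures of constant scalar curvature are known to exist when the Poisson tensor is small, and also when its coefficients are real. We show that existence fails in general. For large $m$ we give a Poisson K-polystable structure on $\mathbb{CP}^{2m+1}\times\mathbb{CP}^1$ whose generalized Kähler class is non-empty and has coercive toric Mabuchi energy, but contains no structure of constant scalar curvature. Existence is not even invariant under Galois conjugation, so no purely algebraic stability condition on the polarized Poisson variety can characterize it. The proof constructs the unique weak solution and shows that it is singular.

## 1. Introduction

A generalized Kähler (GK) structure of symplectic type on a compact complex manifold $X=(M,J)$ is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. If $g$ is the symmetric part of $-FJ$, then $\frac12[I,J]g^{-1}$ is the real part of a holomorphic Poisson structure $\sigma$. Let $\mathcal{GK}_{\sigma,\alpha}$ be the set of such $F$ with Poisson structure $\sigma$ and class $[F]=\alpha$. Boulanger [Bo] and Goto [Go] defined a scalar curvature for these structures as a moment map. A structure is **cscGK** if this curvature is constant.

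**Previous results.** When $\sigma=0$ this is the cscK problem. There, coercivity of the Mabuchi energy implies existence [CC], and on a polarized manifold existence is equivalent to an algebraic stability condition [BJ, DZ, Tr]. For $\sigma\ne0$ the best known results are the following.

* Wang [W1] showed that a toric Kähler structure can be deformed by a toric Poisson tensor with real coefficients, with no smallness assumption. He described all toric structures of symplectic type and their scalar curvature in [W2, W3].
* Apostolov, Streets and Ustinovskiy [ASU2] posed the *generalized Kähler Calabi program*: express the obstructions to existence as a complex algebraic notion of stability of $(X,\sigma,\alpha)$. In the toric case they proved that existence implies uniform K-stability of the polytope. They proved the converse when $\sigma$ is small or has real coefficients.
* Apostolov, Pym and Streets [APS] introduced Poisson K-polystability. They conjectured that it characterizes existence for *small* multiples of $\sigma$, and proved existence on Kähler–Einstein Fano manifolds. They left large Poisson structures open.

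Other recent work on toric GK potentials includes [HS, HZ].

**The new result.** Let
$$X_m=\mathbb{CP}^{2m+1}\times\mathbb{CP}^1,\qquad \alpha_m=2\pi c_1\big(\mathcal O(m^2,2)\big),\qquad \sigma_m=\Big(\sum_{j=0}^m z_j\partial_{z_j}\Big)\wedge w\,\partial_w ,$$
where $[z_0:\dots:z_{2m+1}]$ and $w$ are the standard coordinates.

**Theorem 1.** *There is a constant $b_0>0$ with the following property. For every $b_1>b_0$ there is $m_0$ such that, if $m\ge m_0$ and $\lambda\in\mathbb C$ satisfies*
$$b_0\le m\,|\operatorname{Im}\lambda|\le b_1,$$
*then $\mathcal{GK}_{\lambda\sigma_m,\alpha_m}$ is non-empty and contains no cscGK structure. The same holds after taking the product with a further Kähler $\mathbb{CP}^1$, so there are examples in every sufficiently large dimension.*

**Corollary 2.** *For these examples:*

1. *The triple $(X_m,\lambda\sigma_m,\alpha_m)$ is Poisson K-polystable and its polytope is uniformly K-stable. So smallness cannot be removed from the toric existence theorem of [ASU2] or from the conjecture of [APS].*
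2. *The toric Mabuchi energy is coercive modulo affine functions, but has no smooth critical point.*
3. *There are Galois conjugate algebraic numbers $\lambda_1,\lambda_2$ such that $\lambda_1\sigma_m$ admits a cscGK structure in $\alpha_m$ and $\lambda_2\sigma_m$ does not. So no condition on polarized Poisson varieties that is invariant under $\operatorname{Aut}(\mathbb C)$ characterizes existence.*

The constants $b_0,m_0$ are not made explicit. We make no claim about low dimensions or the anticanonical class. The conjecture of [APS] for small multiples is not contradicted.

**The idea.** The equation reduces to a square with coordinates $(x,t)$. For large $m$ it is adiabatic in $x$. To leading order, the squared length $h$ of the rotation field of $\mathbb{CP}^1$ solves $h_{tt}+k^2h=\text{const}$ on $-1<t<1$. The frequency $k=k(x)$ is produced by $\operatorname{Im}\lambda$, and positivity of $h$ keeps $|k|$ below $\pi$. A smooth metric would need $|k|$ to approach a fixed multiple of $m|\operatorname{Im}\lambda|$ as $x\to\pm1$. When that value is too large, $|k|$ tends to $\pi$ instead and $h$ blows up. We turn this picture into an exact singular solution, and uniqueness then excludes smooth ones.

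The reduction is an instance of the generalized Calabi ansatz [ACGT]. Adiabatic constructions of cscK metrics appear in [Fi]. The convexity argument for uniqueness follows [Do, ASU2].

## 2. The toric equation and its weak solutions

Let $X$ be toric, with open moment polytope $\Delta=\{\ell_a>0\}\subset\mathfrak t^*$. In coordinates on the complex torus, the invariant Poisson structures are
$$c_*\sum_{j<k}(A+iB)_{jk}\,z_j\partial_{z_j}\wedge z_k\partial_{z_k},\qquad A,B\in\Lambda^2\mathfrak t,$$
where $c_*\ne0$ is a real constant fixed by conventions. We regard $B$ as a constant skew form on $\mathfrak t^*$, and write $\nabla^2$ for the affine Hessian. We use three known facts, with potentials rescaled to remove the usual factor $\frac12$.

**(T1)** ([W2], [ASU1], [ASU2, §6].) Up to equivariant diffeomorphism, the torus-invariant elements of $\mathcal{GK}_{\sigma,\alpha}$ are given by the *admissible* functions $U$. This means that $U-\sum\ell_a\log\ell_a\in C^\infty(\bar\Delta)$, and that the Hermitian form $\nabla^2U+iB$ is positive on $\Delta$ and on the interior of each face.

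**(T2)** ([W3], [ASU2, §6].) Up to a positive constant, the scalar curvature is $-\sum\partial_j\partial_kH^{jk}$, where $H=(\nabla^2U+iB)^{-1}$. In particular it does not depend on $A$.

**(T3)** ([ASU2, Theorem 1.8(a)].) Every extremal structure in $\mathcal{GK}_{\sigma,\alpha}$, in particular every cscGK structure, is isometric to a torus-invariant such structure.

Complex conjugation shows that the sign of $B$ is irrelevant.

From now on $X$ is a product of projective spaces. Then $U_{FS}=\sum\ell_a\log\ell_a$ is the potential of the product of Fubini–Study metrics, which is cscK. Put $H_{FS}=(\nabla^2U_{FS})^{-1}$.

**Definition.** A function $U\in C^{1,1}_{loc}(\Delta)$ is a *weak solution* if

* $\nabla^2U+iB>0$ and $\nabla^2U\le C\nabla^2U_{FS}$ almost everywhere;
* $H=(\nabla^2U+iB)^{-1}$ satisfies $\operatorname{tr}(H\nabla^2U_{FS})\in L^1(\Delta)$, and
$$\int_\Delta\operatorname{tr}\big((H-H_{FS})\nabla^2\Phi\big)=0\quad\text{for all }\Phi\in C^\infty(\bar\Delta).\tag{2.1}$$

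**Lemma 3.** *An admissible $U$ of constant scalar curvature is a weak solution, and its $H$ is bounded.*

*Proof.* The form $K=\nabla^2(U-U_{FS})+iB$ is smooth on $\bar\Delta$. So is $H_{FS}$. On the interior of a face, $H_{FS}$ is tangent to the face and inverts the Hessian of the restriction of $U_{FS}$. Positivity on the faces therefore makes $1+H_{FS}K$ invertible on $\bar\Delta$, and
$$N:=H-H_{FS}=-H_{FS}K(1+H_{FS}K)^{-1}H_{FS}.$$
Thus $H$ is smooth on $\bar\Delta$ and $H\le CH_{FS}$.

Since $H_{FS}\,d\ell_a$ is divisible by $\ell_a$, the vector $N\,d\ell_a$ vanishes on the facet $\ell_a=0$, and $N(d\ell_a,d\ell_a)$ vanishes there to second order. Two integrations by parts give $\int\operatorname{tr}(N\nabla^2\Phi)=\int\Phi\sum\partial_j\partial_kN^{jk}$, with no boundary terms. The sum is constant by (T2). Taking $\Phi=1$ shows that it is zero. ∎

**Lemma 4.** *Any two weak solutions $U,\tilde U$ have $H=\tilde H$ almost everywhere.*

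*Proof.* The function $\Phi=\tilde U-U$ satisfies $\pm\nabla^2\Phi\le C\nabla^2U_{FS}=C\sum d\ell_a^2/\ell_a$. Place the origin in $\Delta$. Since $\ell_a(sy)\ge s\ell_a(y)$ for $0<s<1$, the dilates $\Phi(sy)$ satisfy the same bound. Mollifying them gives a sequence in $C^\infty(\bar\Delta)$ whose Hessians obey a uniform bound of this form and converge to $\nabla^2\Phi$ almost everywhere.

By dominated convergence, (2.1) holds with this $\Phi$ for both $H$ and $\tilde H$. Subtracting,
$$\int_\Delta\operatorname{tr}\big((H-\tilde H)(\tilde H^{-1}-H^{-1})\big)=0 .$$
The integrand is $\sum(s_j+s_j^{-1}-2)$, where $s_j>0$ are the eigenvalues of $H\tilde H^{-1}$. Hence all $s_j=1$. ∎

It therefore suffices to construct one weak solution with unbounded $H$.

## 3. Reduction to a square

On the square $(-1,1)^2\ni(x,t)$ put
$$\epsilon=\frac1m,\quad\rho=1-x^2,\quad\tau=1-|t|,\quad\gamma=\tau(\tau+\rho),\quad\eta=\frac{\rho}{\tau+\rho},\quad\Gamma=\operatorname{diag}(1,\sqrt\gamma).$$
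For a parameter $\delta>0$ define
$$\mathcal H\phi=\begin{pmatrix}\epsilon^2\rho\,\phi_{xx}&\epsilon\phi_{xt}\\ \epsilon\phi_{xt}&\phi_{tt}/\rho\end{pmatrix},\qquad W(u)=\mathcal Hu+\frac i\delta\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M_{FS}=\operatorname{diag}\Big(1,\frac{\rho(1-t^2)}2\Big).$$

**Theorem 5.** *There is $\delta_0>0$ such that for every $\delta_1\in(0,\delta_0)$, all sufficiently large $m$, and all $\delta\in[\delta_1,\delta_0]$, there is $u\in C^{1,1}_{loc}((-1,1)^2)$ with*
$$C^{-1}\le\Gamma\,W(u)\,\Gamma\le C\tag{3.1}$$
*and*
$$\iint\operatorname{tr}\big((W(u)^{-1}-M_{FS})\,\mathcal H\phi\big)\rho^m\,dx\,dt=0\quad\text{for all }\phi\in C^\infty([-1,1]^2).\tag{3.2}$$

Sections 4–7 prove this theorem. We first deduce the main results.

*Proof of Theorem 1.* The function $U_{FS}+C|\cdot|^2$ is admissible for large $C$, so the class is non-empty.

The polytope of $X_m$ is $\{y_j>0,\ \sum_{j=0}^{2m+1}y_j=m^2\}\times\{|t|<1\}$. Write
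$$y_j=\tfrac{m^2}2(1+x)\theta_j\quad(j\le m),\qquad y_j=\tfrac{m^2}2(1-x)\theta_j\quad(j>m),$$
where $\theta$ ranges over a product of two standard $m$-simplices. If there is a further $\mathbb{CP}^1$, include its moment coordinate in $\theta$. The map $\pi=(x,t)$ is affine, each fixed $\theta$ gives an affine section of $\pi$, and Lebesgue measure is a constant times $\rho^m\,dx\,dt\,d\theta$.

With respect to $\nabla^2U_{FS}=\sum dy_j^2/y_j+2dt^2/(1-t^2)$, these sections are orthogonal to $\ker d\pi$. On each section this form equals $\operatorname{diag}(m^2/\rho,\ 2/(1-t^2))$. That matrix is the Hessian of a function $u_{FS}(x,t)$, and $\mathcal Hu_{FS}=M_{FS}^{-1}$.

Since $dx=2m^{-2}d(y_0+\dots+y_m)$, the structure $\lambda\sigma_m$ has
$$\pm B=\frac m\delta\,(dx\otimes dt-dt\otimes dx),\qquad \delta=\frac{2|c_*|}{m|\operatorname{Im}\lambda|}.$$
Take $b_0=2|c_*|/\delta_0$ and $\delta_1=2|c_*|/b_1$. With $u$ from Theorem 5, put $U=U_{FS}+(u-u_{FS})\circ\pi$.

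The form $\nabla^2U+iB$ is block diagonal for the orthogonal splitting above. It equals $\nabla^2U_{FS}$ on $\ker d\pi$, and $\nabla^2u+iB$ along the sections. So $H-H_{FS}$ is tangent to the sections, and
$$\operatorname{tr}\big((H-H_{FS})\nabla^2\Phi\big)=\operatorname{tr}\big((W(u)^{-1}-M_{FS})\,\mathcal H(\Phi|_\theta)\big).$$
Integrating (3.2) over $\theta$ gives (2.1).

By (3.1) and $\rho\tau\le\gamma\le2\tau$, we have $\nabla^2U\le C\nabla^2U_{FS}$ and $\operatorname{tr}(H\nabla^2U_{FS})\le\dim\Delta+C/\rho$. The last function is integrable. Thus $U$ is a weak solution. However,
$$H(dt,dt)=\rho^{-1}\big(W(u)^{-1}\big)^{22}\ge C^{-1}\tau^2/\rho$$
is unbounded. By Lemmas 3 and 4 there is no invariant cscGK structure, and by (T3) there is none at all. ∎

*Proof of Corollary 2.* (1) The class $\alpha_m$ contains a cscK metric. So it is K-polystable [BDL, SD], and its polytope is uniformly K-stable [CLS]. The automorphism group is reductive. The vector $\lambda\sigma_m$ is fixed by a maximal torus, so its orbit is closed. By [APS, Proposition 1], these facts give Poisson K-polystability.

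(2) The toric Mabuchi energy is $\mathcal M_B(U)=\int_\Delta\big(\operatorname{tr}(H_{FS}\nabla^2U)-\log\det(\nabla^2U+iB)\big)$. Since $\det(\nabla^2U+iB)\le\det\nabla^2U$, we have $\mathcal M_B\ge\mathcal M_0$. Uniform K-stability makes $\mathcal M_0$ coercive [Do].

(3) Choose a rational $r$ with $\lambda_1=r\sqrt[4]2\in[b_0/m,b_1/m]$, and let $\lambda_2=i\lambda_1$. These are Galois conjugate. For $\lambda_1$ we have $B=0$, so $U_{FS}$ is a solution. For $\lambda_2$, Theorem 1 applies. ∎

## 4. The equation on a half-strip

We seek $u$ even in $t$ and work on $0<t<1$. Put
$$x=\tanh(\epsilon z),\qquad D=\rho\,\partial_x,\qquad \partial_z=\epsilon D,\qquad\Sigma=\mathbb R_z\times(0,1).$$
From now on constants may depend on $\delta_1$, but **never on $m$**. We write $f\asymp f'$ if $C^{-1}f\le f'\le Cf$.

A *pair* is $w=(v,\varphi)$, where $v=v(z)$, $\varphi=\varphi(z,t)$, $\varphi_t(z,0)=0$ and $\int_0^1\varphi\,dt=0$. Define the symmetric matrices
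$$Pw=\begin{pmatrix}v+\partial_z(\partial_z-2\epsilon x)\varphi&(\partial_z-2\epsilon x)\varphi_t\\ *&\varphi_{tt}\end{pmatrix},$$
$$Qw=\begin{pmatrix}v+(\partial_z+2(1+\epsilon)x)(\partial_z+2x)\varphi&(\partial_z+2x)\varphi_t\\ *&\varphi_{tt}\end{pmatrix}.$$
For a function $\phi_0$ of $x$ alone, direct differentiation gives
$$\mathcal H(\phi_0+\rho\varphi)=P(\epsilon^2\rho\phi_0'',\varphi),\qquad \rho^{m+1}\mathcal H(\phi_0+\varphi)=Q(\epsilon^2\rho^{m+2}\phi_0'',\rho^m\varphi).\tag{4.1}$$

Call a Hermitian matrix function $N$ *balanced* if $\int_\Sigma\operatorname{tr}(N\,Qw)\,dz\,dt=0$ for all real pairs $w$ that are smooth up to $t=0,1$ and compactly supported in $z$.

If $u$ is even in $t$ and $W(u)^{-1}-M_{FS}$ is bounded and balanced, then (3.2) holds. Indeed, the odd part of $\phi$ contributes zero by parity. For the even part, use (4.1) and $\rho^{m+1}dz=m\rho^mdx$. The resulting pair decays exponentially in $z$, so it can be cut off.

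Balancing can be written explicitly. Put $T_1=\partial_z-2x$ and $T_2=T_1(\partial_z-2(1+\epsilon)x)$, and define
$$R_1(N)=\int_0^1N^{11}dt,$$
$$R_2(N)=N^{22}+\int_t^1(s-t)\,T_2\big(N^{11}-R_1(N)\big)\,ds-2\int_t^1T_1\operatorname{Re}N^{12}\,ds .\tag{4.2}$$
Integrate by parts in $z$, write $\varphi=\varphi(z,0)+\int_0^t(t-s)\varphi_{tt}\,ds$, and use Fubini. This gives
$$\int_\Sigma\operatorname{tr}(N\,Qw)=\int_{\mathbb R}R_1(N)\,v+\int_\Sigma R_2(N)\,\varphi_{tt}.$$
Set $R(N)=\operatorname{diag}(R_1(N),R_2(N))$. Then $N$ is balanced exactly when $R(N)=0$. Since $R(R(N))=R(N)$, the matrix $N-R(N)$ is always balanced.

We will use the norm
$$\|f\|_{\mathcal A}=\sum_{j\le5}\sup_{z_0}\rho(z_0)^{-1/2}\|\partial_z^jf\|_{L^2(\Sigma\cap\{|z-z_0|<1\})}+\sum_{j\le2}\|\partial_z^jf\|_{L^\infty(\Sigma)}.$$
By the Leibniz rule $\|ff'\|_{\mathcal A}\le C\|f\|_{\mathcal A}\|f'\|_{\mathcal A}$, because in each term one factor carries at most two derivatives. Multiplication by a bounded function with bounded $z$-derivatives is also bounded. For matrices put
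$$\|Z\|_+=\|\Gamma Z\Gamma\|_{\mathcal A},\qquad\|Y\|_-=\|\Gamma^{-1}Y\Gamma^{-1}\|_{\mathcal A}.$$

## 5. An approximate solution

In this section $f=O(\omega)$ means $|D^jf|\le C_j\omega$ for every $j\ge0$. Each of the weights $\omega=\rho,\gamma,\eta$ satisfies $\omega=O(\omega)$. Also $\rho\le2\eta$.

### 5.1 The adiabatic model

For $|k|\le\pi$ put $G_k(t)=(\cos kt-\cos k)/k^2$, with $G_0=(1-t^2)/2$. The product formula for a difference of cosines gives, uniformly in $k$,
$$G_k\asymp\tau(\tau+\pi-|k|).\tag{5.1}$$
Let
$$\Theta(k)=\frac{1-k\cot k}{k^2}=\sum_{j\ge1}\frac2{j^2\pi^2-k^2}.$$
For $|x|<1$ and $0\le\delta\le\frac12$, define $l\in(0,\pi/(2|x|))$ by
$$\delta l+\rho\,l^2\,\Theta(2xl)=1.\tag{5.2}$$
The left side increases from $0$ to $\infty$ with positive derivative. So $l$ is unique, smooth, and even in $x$. Put
$$k=2xl,\qquad\mu=\frac{\rho k}{\sin k},\qquad h=\mu\,G_k(t).$$

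**Lemma 6.** *The functions $l$ and $\mu$ extend to smooth positive functions of $(x,\delta)\in[-1,1]\times[0,\frac12]$. At $x=1$ we have $l=\pi/2$ and $\mu=4(1-\delta\pi/2)$. Moreover $h\asymp\gamma$, $Dh=O(\rho\tau)$, and $h-h(1,\cdot)=O(\rho\tau)$.*

*Proof.* Near $x=1$ we have $\delta l\le\pi/(4x)<0.9$. Hence (5.2) forces $k\to\pi$ as $x\to1$. Rewrite (5.2) as
$$4x^2(1-\delta l)\sin k=\rho\,(\sin k-k\cos k).$$
At $(x,l)=(1,\pi/2)$, the $l$-derivative of the difference of the two sides is $-8(1-\delta\pi/2)\ne0$. So $l$ extends smoothly, and so does $\mu=4x^2(1-\delta l)k/(\sin k-k\cos k)$.

From $\sin k=\rho k/\mu$ we get $\pi-|k|\asymp\rho$, so $h\asymp\gamma$ by (5.1). The last two claims hold because $h/\tau$ is smooth on $[-1,1]\times[0,1]$ and even in $x$. ∎

Define
$$W_0=\begin{pmatrix}1/(\delta l)&i/\delta\\-i/\delta&1/h+l/\delta\end{pmatrix},\qquad M_0=W_0^{-1}=\begin{pmatrix}\delta l+l^2h&-ilh\\ ilh&h\end{pmatrix}.$$
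The matrix $\Gamma W_0\Gamma$ is positive, and both it and its inverse are $O(1)$.

Let $N_0=M_0-M_{FS}$. Since $\int_0^1h\,dt=\rho\,\Theta(k)$, equation (5.2) says that $R_1(N_0)=0$. Also $\operatorname{Re}N_0^{12}=0$, and $N_0^{22}$ vanishes with its $t$-derivative at $t=1$. Finally, (5.2) gives $4x^2(1-\delta l)=\rho-\mu\cos k$, and therefore
$$\partial_t^2N_0^{22}=\rho-\mu\cos kt=-4x^2N_0^{11}.$$
So $R_2(N_0)$ would vanish if $T_2$ were replaced by $4x^2$. The operator $T_2-4x^2$ is $\epsilon$ times a polynomial in $D$ with $O(1)$ coefficients. Hence
$$\Gamma^{-1}R(N_0)\Gamma^{-1}=O(\epsilon).\tag{5.3}$$

The norm $\|\cdot\|_{\mathcal A}$ also requires decay as $x\to\pm1$. To obtain it, we solve the limiting equation at $x=1$ exactly.

### 5.2 The exact profile at the ends

For $(c,\beta)\in\mathbb R\times\tau^{-2}L^\infty(0,1)$ put
$$W_\infty=\begin{pmatrix}c&-2\epsilon\int_0^t\beta+i/\delta\\-2\epsilon\int_0^t\beta-i/\delta&\beta\end{pmatrix},\qquad N_\infty=W_\infty^{-1}-\operatorname{diag}(1,0).$$
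Let $c_0,\beta_0$ be the diagonal entries of $W_0$ at $x=1$.

**Lemma 7.** *For small $\epsilon$ there is $(c_\epsilon,\beta_\epsilon)$ with $|c_\epsilon-c_0|+\tau^2|\beta_\epsilon-\beta_0|\le C\epsilon$ such that*
$$\int_0^1N_\infty^{11}dt=0,\qquad N_\infty^{22}+4(1+\epsilon)\int_t^1(s-t)N_\infty^{11}ds+4\int_t^1\operatorname{Re}N_\infty^{12}\,ds=0.\tag{5.4}$$

*Proof.* The matrix $\operatorname{diag}(1,\tau)\,W_\infty\operatorname{diag}(1,\tau)$ depends smoothly on $(\epsilon,c,\beta)$ with values in $L^\infty$. It is uniformly positive near $(0,c_0,\beta_0)$. So the left sides of (5.4) define a smooth map to $\mathbb R\times\tau^2L^\infty$.

At $\epsilon=0$, use the coordinates $L=1/(\delta c)$ and $\hat h=(\beta-L/\delta)^{-1}\in\tau^2L^\infty$. Then
$$N_\infty^{11}=\delta L+L^2\hat h-1,\qquad N^{22}_\infty=\hat h,\qquad\operatorname{Re}N_\infty^{12}=0 .$$
The second equation is a linear Volterra equation for $\hat h$, whose operator is invertible on $\tau^2L^\infty$. Its solution is
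$$\hat h=(1-\delta L)(1-\cos2L\tau)/L^2 .$$
The first equation then becomes $(1-\delta L)\sin(2L)/(2L)=0$. This has a simple root at $L=\pi/2$, where $\hat h=h(1,\cdot)$ by Lemma 6. So $(c_0,\beta_0)$ is a nondegenerate zero. The implicit function theorem applies, uniformly for $\delta\in[\delta_1,\frac12]$. ∎

### 5.3 Combining the two

Define
$$\beta=\frac1h+\frac l\delta+(1-\eta)(\beta_\epsilon-\beta_0),\qquad \bar u=u_1(x)+\rho\int_0^t(t-s)\beta(x,s)\,ds,$$
where $\epsilon^2\rho\,u_1''=1/(\delta l)+c_\epsilon-c_0$. Put $\bar W=W(\bar u)$, $\bar M=\bar W^{-1}$ and $E=R(\bar M-M_{FS})$.

**Proposition 8.** *For small $\epsilon$ we have $\Gamma(\bar W-W_0)\Gamma=O(\epsilon)$ and $\|E\|_-\le C\epsilon^{1/5}$.*

*Proof.* The entries of $\bar W$ are $\bar W_{22}=\beta$ and
$$\operatorname{Re}\bar W_{12}=\epsilon\int_0^t(D-2x)\beta\,ds,\qquad \bar W_{11}=\frac1{\delta l}+c_\epsilon-c_0+\epsilon^2\int_0^t(t-s)\,D(D-2x)\beta\,ds .$$
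We have $(1-\eta)\tau^{-2}=1/\gamma$ and $D\eta=-2x\eta(1-\eta)$. With Lemmas 6 and 7, this gives
$$\beta=O(1/\gamma),\qquad D(D-2x)\beta=O(\eta/\gamma),\qquad\beta-(W_0)_{22}=O(\epsilon/\gamma).$$
We use three elementary bounds, whose right sides are evaluated at $t$:
$$\int_0^t\frac{ds}\gamma\le\frac2{\sqrt\gamma},\qquad\int_0^t(t-s)\frac\eta\gamma\,ds\le\eta,\qquad\int_t^1\eta^{3/4}ds\le4\tau\eta^{3/4}.\tag{5.5}$$
The first two give $\Gamma(\bar W-W_0)\Gamma=O(\epsilon)$. Hence $\Gamma^{-1}(\bar M-M_0)\Gamma^{-1}=O(\epsilon)$. Since $\gamma$ decreases in $t$ and $\tau\le\sqrt\gamma$, formulas (4.2) and (5.3) give
$$\Gamma^{-1}E\,\Gamma^{-1}=O(\epsilon).\tag{5.6}$$

Next we compare with the profile $W_\infty$ of Lemma 7. By symmetry assume $x\ge0$. Where $\tau\ge\rho$, we have $\gamma\asymp\tau^2$, $\eta\asymp\rho/\tau$ and $\beta-\beta_\epsilon=O(\rho/\tau^3)$. So in this region the $22$, $12$ and $11$ entries of $\bar W-W_\infty$ are $O(\rho/\tau^3)$, $O(\rho/\tau^2)$ and $O(\eta)$. Inverting, and using $M_{FS}^{22}=O(\eta\gamma)$, we find
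$$\bar M-M_{FS}=N_\infty+N_1,\qquad\Gamma^{-1}N_1\Gamma^{-1}=O(\eta).$$
This also holds where $\tau\le\rho$. There $\eta\ge\frac12$, and each of $\bar M$, $M_{FS}$, $N_\infty$ is $O(1)$ after multiplication by $\Gamma^{-1}$ on both sides.

On functions independent of $x$, the operators $T_1$ and $T_2$ act as $-2+O(\rho)$ and $4(1+\epsilon)+O(\rho)$. So (5.4) gives $R_1(N_\infty)=0$ and $R_2(N_\infty)=O(\rho\tau^2)$. The third bound in (5.5), together with the fact that $\eta$ increases in $t$, gives $R_1(N_1)=O(\eta^{3/4})$ and $R_2(N_1)=O(\gamma\eta^{3/4})$. Thus $\Gamma^{-1}E\,\Gamma^{-1}=O(\eta^{3/4})$.

Interpolating with (5.6) gives $\Gamma^{-1}E\,\Gamma^{-1}=O(\epsilon^{1/5}\eta^{3/5})$. Since $\int_0^1\eta^{6/5}dt\le5\rho$, the proposition follows. ∎

## 6. The linearized equation

We need an inverse that is bounded independently of $m$. The operators $P$ and $Q$ differ by terms of order one, so convexity does not supply it. The key input is Lemma 9.

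If $f(0)=0$, Hardy's inequality states that $\int_0^1\tau^n|f|^2\le\frac4{(n+1)^2}\int_0^1\tau^{n+2}|f'|^2$ for $n\ge0$. Hence, for every $\rho\ge0$,
$$\int_0^1|f|^2\le4\int_0^1\gamma|f'|^2,\qquad\int_0^1\gamma|f|^2\le\int_0^1\gamma^2|f'|^2 .\tag{6.1}$$
By (5.1), the same inequalities hold up to constants with $G_k$ in place of $\gamma$.

### 6.1 A one-dimensional estimate

Fix $|k|\le\pi$ and $0<a\le1$, and write $G=G_k$. On triples $\xi=(p,q,f)$ of complex functions on $(0,1)$, use the Hilbert norm
$$\|\xi\|^2=\int_0^1(a+2G)|p|^2+2G|q|^2+a^{-1}G^2|f|^2 .$$
For $\nu\in\mathbb C$, let $\mathcal K_\nu$ be the closed subspace defined by
$$p'=\nu q,\qquad q'=\nu(f-p),\qquad q(0)=0 .$$

**Lemma 9.** *There are absolute constants $a_0,c>0$ with the following property. Let $a\le a_0$, $\omega\in\mathbb R$, and $\{\nu,\tilde\nu\}=\{i\omega,\,i\omega+k\}$ in either order. Then for each nonzero $\xi\in\mathcal K_\nu$ there is a nonzero $\tilde\xi\in\mathcal K_{\tilde\nu}$ with $|\langle\xi,\tilde\xi\rangle|\ge c\|\xi\|\|\tilde\xi\|$.*

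*Proof.* All constants in this proof are independent of $a$ and $k$.

*Large $|\omega|$.* Choose $\kappa=\pm i\tilde\nu$ with $\operatorname{Re}\kappa=|\omega|$. Define
$$K(t,s)=\begin{cases}-\dfrac1{2\kappa}\big(e^{-\kappa|t-s|}+e^{-\kappa(t+s)}\big),&1-s\ge1/|\omega|,\\[2mm] \kappa^{-1}\sinh(\kappa(t-s))\,\mathbf 1_{t>s},&1-s<1/|\omega|.\end{cases}$$
This kernel is a right inverse of $\partial_t^2+\tilde\nu^2$ with $K_t(0,s)=0$. It satisfies $|\omega||K|+|K_t|\le Ce^{-|\omega||t-s|}$. On its support, (5.1) gives
$$\frac{a+2G(t)}{a+2G(s)}\le C\max\Big(1,\frac{1-t}{1-s}\Big)^2\le C(1+|\omega||t-s|)^2 .$$
Let $p_1=(\nu^2-\tilde\nu^2)\int_0^1K(t,s)p(s)\,ds$. Since $|\nu^2-\tilde\nu^2|\le C|\omega|$, Young's inequality gives, in $L^2((a+2G)dt)$,
$$\|p_1\|+|\omega|^{-1}\|p_1'\|\le C|\omega|^{-1}\|p\|.$$
The triple
$$\tilde\xi=\big(p+p_1,\ (\nu q+p_1')/\tilde\nu,\ (\nu/\tilde\nu)^2f\big)$$
lies in $\mathcal K_{\tilde\nu}$ and satisfies $\|\tilde\xi-\xi\|\le C|\omega|^{-1}\|\xi\|$. This proves the lemma for $|\omega|\ge\Omega$, where $\Omega$ is an absolute constant.

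*The range $|\omega|\le\Omega$.* Let $e_\nu=(\cos\nu t,-\sin\nu t,0)$. The elements of $\mathcal K_\nu$ are
$$\xi_\nu(b,f)=b\,e_\nu+(0,0,f)+(p_2,q_2,0),\qquad b\in\mathbb C,\quad Gf\in L^2,$$
where $q_2=\nu\int_0^t\cos(\nu(t-s))f(s)\,ds$ and $p_2=\nu\int_0^tq_2$. We have $|q_2|\le C\int_0^t|f|$. So (6.1) gives
$$\|(p_2,q_2,0)\|\le C\|Gf\|_{L^2}=C\sqrt a\,\|(0,0,f)\| .$$
Next,
$$\Big|\langle e_\nu,e_{\tilde\nu}\rangle-2\int_0^1G\cos\zeta t\,dt\Big|\le Ca,\qquad\zeta=\nu-\overline{\tilde\nu}=2i\omega\pm k .$$
The integral never vanishes. If $k=0$, its integrand is positive. If $k\ne0$, integration by parts gives
$$\operatorname{Re}\Big(\zeta\int_0^1G\cos\zeta t\,dt\Big)=\pm\frac1k\int_0^1\sin^2(kt)\cosh(2\omega t)\,dt\ne0 .$$
By compactness of the set of $(k,\omega)$, we get $|\langle e_\nu,e_{\tilde\nu}\rangle|\ge c_1>0$ for small $a$.

Given $\xi=\xi_\nu(b,f)$, take $\tilde\xi=\xi_{\tilde\nu}(e^{i\vartheta}b,f)$, with $\vartheta$ chosen so that $\langle e_\nu,e^{i\vartheta}e_{\tilde\nu}\rangle>0$. Put $n^2=|b|^2+\|(0,0,f)\|^2$. Then $\|\xi\|,\|\tilde\xi\|\le Cn$, and
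$$\operatorname{Re}\langle\xi,\tilde\xi\rangle\ge\big(\min(c_1,1)-C\sqrt a\big)n^2 .$$
This proves the lemma for small $a_0$. ∎

By Lemma 6, $l\mu$ has a positive lower bound on $[-1,1]\times[0,\frac12]$. **Fix $\delta_0\le\frac12$ so that $\delta/(l\mu)\le a_0$ whenever $\delta\le\delta_0$.** From now on $\delta\in[\delta_1,\delta_0]$.

### 6.2 Solvability in the energy space

Let $\mathcal V$ be the Hilbert space of real pairs with finite norm
$$\|w\|^2=\int_{\mathbb R}v^2+\int_\Sigma\Big(\varphi^2+\varphi_z^2+\varphi_{zz}^2+\gamma(\varphi_t^2+\varphi_{zt}^2)+\gamma^2\varphi_{tt}^2\Big).$$
The bilinear form
$$\mathcal B(w,\tilde w)=\int_\Sigma\operatorname{tr}(M_0\,Pw\,M_0\,Q\tilde w)\,dz\,dt$$
is real and uniformly bounded on $\mathcal V$.

**Lemma 10.** *For small $\epsilon$, the form $\mathcal B$ defines an isomorphism $\mathcal V\to\mathcal V^*$ with uniformly bounded inverse.*

*Proof.* It suffices to prove
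$$\sup_{\|\tilde w\|=1}\mathcal B(w,\tilde w)\ge c\|w\|,\qquad\sup_{\|w\|=1}\mathcal B(w,\tilde w)\ge c\|\tilde w\|.\tag{6.2}$$

*Frozen coefficients.* First put $\epsilon=0$ and $x=x_0$ in the coefficients of $P$, $Q$, $M_0$ and the norm. To a real symmetric matrix $Z$ associate
$$(p,q,f)=(l^2Z_{11},\ lZ_{12},\ l^2Z_{11}+Z_{22}).$$
With $a=\delta/(l\mu)$, multiplying out gives
$$\operatorname{tr}(M_0ZM_0\tilde Z)=a\mu^2\big[(a+2G)p\tilde p+2Gq\tilde q+a^{-1}G^2f\tilde f\big].$$
Take the Fourier transform in $z$, so that $l\partial_z$ becomes $i\omega$. The triples associated with $Pw$ and $Qw$ become
$$p=l^2\hat v+\nu^2\hat\varphi,\qquad q=\nu\hat\varphi_t,\qquad f=p+\hat\varphi_{tt},$$
with $\nu=i\omega$ for $P$ and $\nu=i\omega+k$ for $Q$.

These formulas map pairs bijectively onto $\mathcal K_\nu$, also when $\nu=0$. Indeed $\hat\varphi$ is recovered from $\hat\varphi_{tt}=f-p$, and then $p-\nu^2\hat\varphi$ is constant. Because $\hat\varphi$ has mean zero, (6.1) gives
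$$\|(p,q,f)\|^2\asymp|\hat v|^2+\int_0^1(1+\omega^4)|\hat\varphi|^2+(1+\omega^2)\gamma|\hat\varphi_t|^2+\gamma^2|\hat\varphi_{tt}|^2 .$$
Lemma 9 and Plancherel's theorem now give (6.2) for the frozen form, uniformly in $x_0$.

*Variable coefficients.* Take functions $\chi_j(z)$ with $\sum\chi_j^2=1$ and $|\chi_j'|+|\chi_j''|\le C\sqrt\epsilon$, supported in intervals of length $C\epsilon^{-1/2}$ with bounded overlap. On each interval, $x$, $l$, $\log h$ and $\log\gamma$ vary by at most $C\sqrt\epsilon$. Let $\mathcal B_j$ and $\|\cdot\|_j$ be the form and norm frozen at a point of the $j$-th interval.

Given $w$, choose $\tilde w_j$ with
$$\|\tilde w_j\|_j=\|\chi_jw\|_j,\qquad\mathcal B_j(\chi_jw,\tilde w_j)\ge c\|\chi_jw\|_j^2 .$$
Freezing the coefficients and commuting $\chi_j$ through the derivatives gives
$$|\mathcal B(w,\chi_j\tilde w_j)-\mathcal B_j(\chi_jw,\tilde w_j)|\le C\sqrt\epsilon\,\|w\|_{\operatorname{supp}\chi_j}\|\tilde w_j\|_j .$$
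So $\tilde w=\sum\chi_j\tilde w_j$ satisfies $\|\tilde w\|\le C\|w\|$ and $\mathcal B(w,\tilde w)\ge(c-C\sqrt\epsilon)\|w\|^2$. The second inequality in (6.2) follows by exchanging the two arguments. ∎

### 6.3 Pointwise estimates

**Proposition 11.** *For small $\epsilon$ there is a linear map $S$ with the following property. For each Hermitian $Y$ with $\|Y\|_-<\infty$, the matrix $Z=SY$ has the form $Pw$ with $w\in\mathcal V$, the matrix $M_0ZM_0-Y$ is balanced, and $\|Z\|_+\le C\|Y\|_-$.*

*Proof.* Assume $\|Y\|_-=1$. Since $\rho$ is integrable in $z$, we have $\Gamma^{-1}Y\Gamma^{-1}\in L^2(\Sigma)$. Lemma 10 gives a unique $w\in\mathcal V$ with
$$\mathcal B(w,\tilde w)=\int_\Sigma\operatorname{tr}(Y\,Q\tilde w)\quad\text{for all }\tilde w\in\mathcal V .$$
Put $Z=Pw$. Then $N=M_0ZM_0-Y$ is balanced.

*Local $L^2$ bounds.* Let $\theta=\exp\big(-s\sqrt{1+(z-z_0)^2}\big)$ with $s>0$ small. Then
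$$|\mathcal B(\theta w,\tilde w)-\mathcal B(w,\theta\tilde w)|\le Cs\|\theta w\|\|\tilde w\|.$$
For a fixed small $s$, independent of $\epsilon$, inequality (6.2) gives
$$\|\theta w\|\le C\|\theta\,\Gamma^{-1}Y\Gamma^{-1}\|_{L^2}\le C\rho(z_0)^{1/2}.$$
In the last step we used $\rho(z)\le\rho(z_0)e^{2\epsilon|z-z_0|}$ and took $\epsilon\le s/2$.

The $z$-derivatives of $x$, $\log\gamma$ and $\Gamma^{-1}M_0\Gamma^{-1}$ are bounded. So difference quotients show that $\partial_z^jw\in\mathcal V$ for $j\le5$. Moreover $\partial_z^jw$ solves the same equation, with a right side controlled by the derivatives of $Y$ of order at most $j$ and those of $w$ of order less than $j$. By induction, $\|\theta\,\partial_z^jw\|\le C\rho(z_0)^{1/2}$ for $j\le5$.

This bounds the $L^2$ part of $\|Z\|_+$. Sobolev embedding in $z$ also gives, for every $z$ and $j\le4$,
$$\|\Gamma(\partial_z^jZ)\Gamma\|_{L^2(dt)}+\|\Gamma^{-1}(\partial_z^jN)\Gamma^{-1}\|_{L^2(dt)}\le C\sqrt\rho .\tag{6.3}$$

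*The entry $Z_{12}$.* We have $\partial_tZ_{12}=(\partial_z-2\epsilon x)Z_{22}$ and $Z_{12}(z,0)=0$. By (6.3) and Cauchy–Schwarz, for $j\le3$,
$$|\partial_z^jZ_{12}|\le C\Big(\rho\int_0^t\gamma^{-2}\Big)^{1/2}\le\frac{C\sqrt\rho}{\sqrt\tau\,(\tau+\rho)}\le\frac C{\sqrt\gamma}.$$

*The entry $Z_{11}$.* We have $\partial_tZ_{11}=\partial_zZ_{12}$, and $\int_0^\infty\frac{\sqrt\rho\,d\tau}{\sqrt\tau(\tau+\rho)}=\pi$. So for $j\le2$ the oscillation in $t$ of $\partial_z^jZ_{11}$ is bounded. Its mean is bounded by (6.3). Hence $|\partial_z^jZ_{11}|\le C$.

*The entry $Z_{22}$.* Since $R(N)=0$, formula (4.2) expresses $N^{22}$ through integrals of $T_2N^{11}$ and $T_1\operatorname{Re}N^{12}$ over $(t,1)$. By (6.3) and Cauchy–Schwarz, for $j\le2$,
$$|\partial_z^jN^{22}|\le C(\tau+\sqrt\gamma)\sqrt{\tau\rho}\le C\gamma .$$
Finally, $N^{22}=h^2(l^2Z_{11}+Z_{22})-Y^{22}$ and $h\asymp\gamma$. So $\gamma|\partial_z^jZ_{22}|\le C$ for $j\le2$. ∎

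## 7. Proof of Theorem 5

For real symmetric $Z$ with $\|Z\|_+$ small, put
$$\mathcal N(Z)=(\bar W+Z)^{-1}-\bar M+M_0ZM_0=(M_0ZM_0-\bar MZ\bar M)+\sum_{j\ge2}(-\bar MZ)^j\bar M .$$
By Proposition 8, $\Gamma^{-1}(\bar M-M_0)\Gamma^{-1}$ and its $z$-derivatives are bounded by $C\epsilon$. Together with the algebra property of $\|\cdot\|_{\mathcal A}$, this gives
$$\|\mathcal N(Z)-\mathcal N(Z')\|_-\le C\big(\epsilon+\|Z\|_++\|Z'\|_+\big)\|Z-Z'\|_+,\qquad\mathcal N(0)=0 .$$
By Propositions 8 and 11, the map $Z\mapsto S(E+\mathcal N(Z))$ is a contraction of a ball $\|Z\|_+\le C\epsilon^{1/5}$ once $m$ is large. Let $Z=P(v,\varphi)$ be its fixed point.

Choose $\phi_0(x)$ with $\epsilon^2\rho\phi_0''=v$, and put $u=\bar u+\phi_0+\rho\varphi$. By (4.1), $W(u)=\bar W+Z$. The Hessian of $u$ is locally bounded and $u_t(x,0)=0$. So the even extension of $u$ lies in $C^{1,1}_{loc}((-1,1)^2)$.

We have $|\Gamma(W(u)-W_0)\Gamma|\le C\epsilon^{1/5}$, which gives (3.1) for large $m$. Finally,
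$$W(u)^{-1}-M_{FS}=\big(\bar M-M_{FS}-E\big)-\big(M_0ZM_0-E-\mathcal N(Z)\big).$$
The first bracket is balanced by the definition of $E$, and the second by Proposition 11. The left side is bounded, so (3.2) follows as explained in Section 4. This proves Theorem 5, and with it Theorem 1. ∎
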